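# So's conjecture on integral circulant graphs is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** So conjectured in 2006 that the spectrum of an integral circulant graph determines its divisor set. We give a counterexample that can be checked by hand. We then show that the conjecture fails even for squarefree orders with arbitrarily large least prime factor, where there are arbitrarily large cospectral families. Finally, we prove that the orders for which the conjecture holds have a natural density, and that this density lies strictly between 0 and 1.

## 1. Introduction

For a set $\mathcal D$ of proper divisors of $n$, the graph $\mathrm{ICG}_n(\mathcal D)$ has vertex set $\mathbb Z_n$, with $x\sim x'$ when $\gcd(x-x',n)\in\mathcal D$. These are exactly the circulant graphs with integer eigenvalues [10].

Jiang and Yang [1] used a tensor product of Ramanujan transforms to show that, for many $n$, a single divisor set maximises the energy. That set is therefore determined by its spectrum. Whether every divisor set is determined by its spectrum has been a central open problem for these graphs.

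**So's conjecture** ([10]; see also [5]). *If $\mathrm{ICG}_n(\mathcal D)$ and $\mathrm{ICG}_n(\mathcal D')$ have the same multiset of eigenvalues, then $\mathcal D=\mathcal D'$.*

Klin and Kovács [3, Corollaries 11.2–11.3] proved that distinct divisor sets give non-isomorphic graphs. So the conjecture says that cospectral integral circulant graphs are isomorphic. Call $n$ **good** if the conjecture holds for $n$, and **bad** otherwise.

**Previous results.** For primes $p<q<r$, the following orders were known to be good:

- $p^k$, $pq^k$, $p^2q$ and $pqr$ (see Mönius and So [5]);
- $p^3q$, $p^2q^2$ and further families, including ones with widely separated prime factors (Li and Liu [4], Zhang [12]);
- $p^aq$ (Jiang and Yang [2]).

Schlage-Puchta [9], extending Sander and Sander [8], showed that the eigenvalues determine $\mathcal D$ when they are labelled by their characters. The statement still appears as a conjecture in November 2026 [6]. We know of no earlier bad order, and of no earlier set of good orders of positive density.

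**New results.**

**Theorem 1.** *Let $n_*$ be the product of the primes up to $127$. There are two connected, bipartite, cospectral integral circulant graphs of order $n_*$ with disjoint divisor sets. Every multiple of $n_*$ is bad.*

This example uses the prime 2 in an essential way. However, excluding small primes does not rescue the conjecture.

**Theorem 2.** *For all $k,y\ge2$ there is a squarefree $n$, all of whose prime factors exceed $y$, for which there are $k$ connected, pairwise non-isomorphic integral circulant graphs of order $n$ with the same spectrum.*

**Theorem 3.** *The good integers have a natural density $\delta$, and $0<\delta<1$.*

We do not determine the least bad integer.

**Notation.** Let $D(n)$ be the set of divisors of $n$, and let $\tau(n)=|D(n)|$. A *gcd-function* is a function $w:\mathbb Z_n\to\mathbb Q$ whose value at $x$ depends only on the order of $x$. Its transform $\hat w(\chi)=\sum_xw(x)\chi(x)$ depends only on the order $m$ of the character $\chi$, and we also write it as $\hat w(m)$. The *spectrum* of $w$ is the multiset in which each $m\mid n$ contributes $\varphi(m)$ copies of $\hat w(m)$.

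A *gcd-set* is a set whose indicator is a gcd-function. Integral circulant graphs are the Cayley graphs of gcd-sets not containing $0$, and the spectrum of the graph is the spectrum of the indicator.

The mean of the spectrum is $w(0)$, and changing $w(0)$ translates the spectrum. Hence $n$ is good if and only if all gcd-sets in $\mathbb Z_n$, with or without $0$, have distinct spectra.

Embedding $\mathbb Z_n$ in $\mathbb Z_{kn}$ replaces a Cayley graph by $k$ disjoint copies of it. Hence **multiples of bad integers are bad**.

## 2. An explicit counterexample

In this section $N=\prod_{11\le p\le127}p$. Multiplying the 27 factors $1-1/p$ gives $\varphi(N)/N=0.4981\ldots$. The next lemma uses the interval-extension argument of Richert [7].

**Lemma 2.1.** *Every integer in $[38,N-38]$ is the size of a gcd-set in $\mathbb Z_N$.*

*Proof.* List the numbers $\varphi(d)$, $d\mid N$, as $a_1\le a_2\le\cdots$. The list begins $1,10,12,16,18,22,28,30,36$, ends with $\varphi(N)$, and has sum $N$. Put $s_j=a_1+\dots+a_j$. We show that for $j\ge8$ the subset sums of $a_1,\dots,a_j$ include every integer in $[38,s_j-38]$.

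For $j=8$ we have $s_8=137$. The even numbers $38,40,\dots,68$ are, in order,
$$
\begin{gathered}
10{+}12{+}16,\ \ 10{+}30,\ \ 12{+}30,\ \ 16{+}28,\ \ 18{+}28,\ \ 18{+}30,\ \ 22{+}28,\ \ 22{+}30,\ \ 10{+}16{+}28,\\
10{+}18{+}28,\ \ 28{+}30,\ \ 10{+}22{+}28,\ \ 12{+}22{+}28,\ \ 12{+}22{+}30,\ \ 16{+}22{+}28,\ \ 16{+}22{+}30.
\end{gathered}
$$
Taking complements in $\{a_2,\dots,a_8\}$, and adding $a_1=1$ where needed, gives all of $[38,99]$.

The claim passes from $j$ to $j+1$ if
$$a_{j+1}\le s_j-75.\tag{1}$$
This holds for $j=8$. It holds at the last step because $2\varphi(N)\le N-75$. If (1) holds at $j$ and $a_{j+2}\le2a_{j+1}$, then it holds at $j+1$. So it suffices to find, for each divisor $d\notin\{1,11,N\}$, a divisor $d'$ with $\varphi(d)/2\le\varphi(d')<\varphi(d)$.

If $d$ has a prime factor $p>11$ whose preceding prime does not divide $d$, replace $p$ by that prime. Otherwise $d=11\cdot13\cdots p$ with $13\le p\le113$. If $p=13$, take $d'=113$. If $p\ge17$, replace the factor $11\cdot17$ by $127$. ∎

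**Proof of Theorem 1.** For a nontrivial character $\chi$ of $\mathbb Z_{105}$, put $\epsilon(\chi)=1$ if $\chi$ has order $5$ or $105$, and $\epsilon(\chi)=-1$ otherwise. Since $\varphi(5)+\varphi(105)=52$, each sign occurs exactly 52 times.

Let $U=\sum_{\chi\ne1}\epsilon(\chi)\chi$. Then $U(0)=0$, $\sum_xU(x)=0$, and $\hat U(\chi)=105\,\epsilon(\chi)$ for $\chi\neq1$. For $x\ne0$ we have $U(x)=1+2c_5(x)+2c_{105}(x)$, where $c_m$ is the Ramanujan sum. The values are all odd:

| order of $x$ | 3 | 5 | 7 | 15 | 21 | 35 | 105 |
|---|---|---|---|---|---|---|---|
| $U(x)$ | −39 | −25 | −7 | 11 | 17 | 3 | −3 |

By Lemma 2.1, for $x\neq0$ we can choose a gcd-set $T_x\subseteq\mathbb Z_N$ of size $(N+U(x))/2$, depending only on the order of $x$. In $\mathbb Z_{n_*}=\mathbb Z_2\times\mathbb Z_{105}\times\mathbb Z_N$ define
$$
S^+=\{(1,x,v):x\ne0,\ v\in T_x\},\qquad S^-=\{(1,x,v):x\ne0,\ v\notin T_x\}.
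$$
These are disjoint gcd-sets. Write characters as $(\eta,\chi,\psi)$ with $\eta=\pm1$.

If $\psi\ne1$, then $\sum_{v\notin T_x}\psi(v)=-\sum_{v\in T_x}\psi(v)$. So the eigenvalue of $S^-$ at $(\eta,\chi,\psi)$ equals that of $S^+$ at $(-\eta,\chi,\psi)$.

If $\psi=1$, the eigenvalue of $S^\pm$ is
$$
\frac\eta2\sum_{x\ne0}\bigl(N\pm U(x)\bigr)\chi(x)=
\begin{cases}52N\eta,&\chi=1,\\[1mm] \frac\eta2\bigl(-N\pm105\,\epsilon(\chi)\bigr),&\chi\ne1.\end{cases}
$$
Since $\epsilon$ takes both signs equally often, these multisets also agree. Thus $S^+$ and $S^-$ are cospectral.

The first coordinate shows that both graphs are bipartite. They have degree $52N$, so the subgroup generated by $S^\pm$ has at least $104N$ of the $210N$ elements. It is not the subgroup of index 2, so it is the whole group, and both graphs are connected. ∎

## 3. Colouring divisors with prescribed weights

Sections 3–6 prove Theorem 2. We fix a gcd-function $u$ with values in $\{0,\pm1\}$ and look for $f$ such that $f$ and $f+u$ are cospectral. Section 5 solves this problem on average, with signed weights. Section 6 turns that solution into actual graphs by using the characters of auxiliary cyclic groups as sample spaces. The present section supplies these sample spaces.

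Give each integer $d$ the *weight* $\varphi(d)$. A *switch* is a set of six distinct primes, split into two triples whose sums differ by 2.

By Vinogradov's theorem [11], every large odd $M$ has $\gg M^2/\log^3M$ representations as a sum of three primes. Only $O(M)$ of these repeat a prime or use a prime from a given finite set. Hence there are infinitely many pairwise disjoint switches.

A colouring $c$ of $D(N)$ is *rich* if, for every prime $p\mid N$ and all colours $i,j$, there is a switch whose six primes $q$ divide $N/p$ and satisfy $c(q)=i$ and $c(pq)=j$.

**Lemma 3.1.** *Fix $k,y\ge2$ and $\varepsilon>0$. Let $z$ be sufficiently large and put $N=\prod_{y<p\le z}p$. Let $a_0,\dots,a_{k-1}\ge\varepsilon N$ be integers with sum $N$, exactly one of which is odd. Then $D(N)$ has a rich $k$-colouring in which colour $i$ has total weight $a_i$.*

*Proof.* Call a divisor *long* if it has at least three prime factors. We first find $\Delta$, independent of $z$, such that
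$$
\sum_{d\mid N\text{ long},\ \varphi(d)<s}\varphi(d)\ge ks\qquad(\Delta\le s\le\varphi(N)).\tag{2}
$$

Write $N=N'N''$, where $N'$ is the product of the $k$ smallest prime factors. Let $p_1<\dots<p_M$ be the primes of $N''$. We can pass from the product of the $j$ smallest $p_i$ to the product of the $j$ largest by repeatedly replacing one prime by the next. By Bertrand's postulate, each step at most doubles the weight.

For $j\le M-2$, the product of the $j$ largest weighs at least as much as the product of the $j+1$ smallest, because $p_M-1\ge(p_1-1)(p_2-1)$ for large $z$. Concatenate these chains for $j=3,\dots,M-1$. It follows that $[s/2,s)$ contains the weight of a long divisor of $N''$ whenever $\varphi(p_1p_2p_3)<s\le\varphi(N''/p_1)$.

Put $C=\varphi(N'p_1)$ and $\Delta=\varphi(N'p_1p_2p_3)+1$. If $\Delta\le s\le\varphi(N)/C$, apply the last statement to $s/\varphi(e)$ for each $e\mid N'$. This gives $2^k\ge2k$ long divisors of $N$ with weight in $[s/2,s)$, which proves (2) in this range. If $s>\varphi(N)/C$, use the divisors $N/p$ with $p>C$. Their weights sum to $\varphi(N)\sum_{C<p\mid N}1/(p-1)$, which exceeds $k\varphi(N)$ for large $z$. This proves (2).

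Let $H$ be the total weight of all positive integers of weight less than $\Delta$. Identify the colours with $\mathbb Z_k$. Fix the following pairwise disjoint switches of primes greater than $y$, independently of $z$.

- For each $(i,a)\in\mathbb Z_k^2$, take two switches. Give their primes colour $i$ and *label* $a$.
- For each $i\ne0$, take $H$ *adjusting* switches. Give the lighter triple colour $i$ and the heavier triple colour $0$.

All primes not yet labelled get label $0$, and all primes not yet coloured get colour $0$. Colour a product of two primes by the sum of their labels. Richness now holds: given $p,i,j$, one of the two switches with colour $i$ and label $j-\mathrm{label}(p)$ avoids $p$. Give the divisor $1$ the colour whose $a_i$ is odd.

The weight used so far is $O(z^4)=o(N)$. So each *deficit*, meaning $a_i$ minus the current weight of colour $i$, is positive and even. The deficits always sum to the uncoloured weight.

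Take the long divisors of weight at least $\Delta$ in decreasing order of weight, and give each a colour of largest deficit. By (2), no deficit becomes negative. Afterwards all deficits are even and lie in $[0,H]$. Give the remaining divisors colour $0$.

Exchanging the two colours in an adjusting switch moves weight 2 from colour $0$ to colour $i$ and preserves richness. So all deficits can be made zero. ∎

**Corollary 3.2.** *Let $\Lambda$ be a finite set with $|\Lambda|\ge2$. Let $(b_\lambda)_{\lambda\in\Lambda}$ be integers with sum $1$, exactly one of them odd. Let $(\pi_\lambda)_{\lambda\in\Lambda}$ be positive rationals with sum $1$. Given $y\ge2$, there are a positive integer $r\equiv1\pmod4$ and arbitrarily large squarefree $N\equiv1\pmod 4$, with all prime factors above $y$, such that:*

1. *$(N-r)\pi_\lambda\in4\mathbb Z$ for all $\lambda$;*
2. *some rich colouring $D(N)\to\Lambda$ gives colour $\lambda$ the weight $rb_\lambda+(N-r)\pi_\lambda$.*

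*Proof.* Let $A$ be a common denominator of the $\pi_\lambda$. Infinitely many of the products $N=\prod_{y<p\le z}p$ are $1$ modulo $4$, and infinitely many of those lie in one class $r$ modulo $4A$. Apply Lemma 3.1. ∎

## 4. Integer spectra and their averages

In this section $n>1$ is odd and squarefree. Call $\lambda\in\mathbb Z^{D(n)}$ *admissible* if
$$\lambda_m\equiv\lambda_{mp}\pmod p\qquad\text{whenever $p$ is prime and }mp\mid n.$$

**Lemma 4.1.** *Every vector in $\mathbb Q^{D(n)}$ equals $\hat w$ for a unique gcd-function $w$. This $w$ is integer-valued if and only if $\hat w$ is admissible.*

*Proof.* As in [1, §2], the transform is a tensor product over the primes $p\mid n$. The factor at $p$ is $M_p=\begin{pmatrix}1&p-1\\1&-1\end{pmatrix}$, and $M_p^{-1}=M_p/p$. The two rows of $M_p$ are congruent modulo $p$, which gives necessity.

Conversely, if $\hat w$ is admissible, applying $M_p^{-1}$ in the $p$-coordinate gives an integer vector. So $(n/p)w$ is integer-valued for every $p$, and hence so is $w$. ∎

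We encode multisets of integers by Laurent polynomials, in the spirit of the counting measures of [2]. Put $\mathcal A=\mathbb Z[X^{\pm1}]$ and $[k]=(X^k-1)/(X-1)$ for $k\in\mathbb Z$. Since $[a+b]=[a]+X^a[b]$, the polynomials $[k_1],\dots,[k_j]$ generate the unit ideal whenever $\gcd(k_1,\dots,k_j)=1$. In particular, we can choose
$$E_p\in[n/p]\mathcal A\quad(p\mid n)\qquad\text{with}\qquad\sum_pE_p=1.$$

Call $K\in\mathcal A^{D(n)}$ *$p$-compatible* if $K_m\equiv K_{mp}\pmod{[p]}$ whenever $mp\mid n$. Call it *compatible* if this holds for every prime $p\mid n$. If $\lambda$ is admissible, then $X^\lambda:=(X^{\lambda_m})_m$ is compatible.

Since $[p]$ divides $E_q$ for $q\ne p$, we have a patching rule:
$$\text{if each }K^{(p)}\text{ is $p$-compatible, then }\sum_pE_pK^{(p)}\text{ is compatible.}\tag{3}$$

**Lemma 4.2.** *If $K$ is compatible, then $(X-1)K$ is an integer combination of vectors $X^\lambda$ with $\lambda$ admissible. The coefficients sum to zero.*

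*Proof.* The integer span $\mathcal M$ of these vectors is an $\mathcal A$-module, because adding a constant preserves admissibility. Since $\sum E_p=1$, it suffices to show that $(X^{n/p}-1)K\in\mathcal M$ for each $p$.

Let $\mathbf e_m$ denote the unit vectors. Then $K$ is an $\mathcal A$-combination of the vectors $\mathbf e_m+\mathbf e_{mp}$ and $[p]\mathbf e_m$ with $mp\mid n$.

The vectors $\lambda=(n/p)(\mathbf e_m+\mathbf e_{mp})$, $\mu=p\sum_{d\mid n/p}\mathbf e_d$ and $n\mathbf e_m$ are admissible. So $\mathcal M$ contains $(X^n-1)\mathbf e_m$ and
$$
X^\lambda-X^0=(X^{n/p}-1)(\mathbf e_m+\mathbf e_{mp}),\qquad
X^{\lambda+\mu}-X^\mu=(X^{n/p}-1)(X^p\mathbf e_m+\mathbf e_{mp}).
$$

Put $a=(X^{n/p}-1)[p]$. Subtracting the last two vectors gives $(X-1)a\,\mathbf e_m\in\mathcal M$. Also $X^n-1=aa'$ with $a'\in\mathbb Z[X]$ and $a'(1)=1$. Hence $a\,\mathbf e_m\in\mathcal M$, as required. Setting $X=1$ gives the last assertion. ∎

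A *probability polynomial* is a Laurent polynomial with nonnegative rational coefficients summing to 1. Put $\Omega_T=(X^{-T}+\dots+X^T)/(2T+1)$.

**Lemma 4.3.** *Let $R=(R_m)_{m\mid n}$ be a vector of probability polynomials, and let $\Lambda_0$ be a finite set of admissible vectors. For every large $T$ with $n\mid2T+1$, there are a finite set $\Lambda\supseteq\Lambda_0$ of admissible vectors and positive rationals $\pi_\lambda$ with sum $1$ such that*
$$\Omega_TR=\sum_{\lambda\in\Lambda}\pi_\lambda X^\lambda.$$

*Proof.* Each $\Omega_TR_m$ defines a distribution on $\mathbb Z$ that is uniform modulo $n$. Choose a uniformly random element of the group of admissible vectors modulo $n$. Each coordinate is uniform, because this group contains the constant vectors.

Lift the coordinates to $\mathbb Z$ independently, using $\Omega_TR_m$ conditioned on the chosen residue. The resulting random vector is admissible and has the required marginals. For large $T$, every vector in $\Lambda_0$ has positive probability. ∎

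## 5. A solution with signed weights

Fix $y$ and take $z>y$ large. There are $\gg z/\log z$ primes congruent to $5$ modulo $16$ in $(z,2z]$, and their pairwise sums take only $O(z)$ values. So some four disjoint pairs have the same sum. This gives disjoint sets $A=\{p_1,\dots,p_4\}$ and $B=\{q_1,\dots,q_4\}$ of such primes with
$$p_1-p_2+p_3-p_4=q_1-q_2+q_3-q_4=0.$$

Let $n_0$ be the product of these eight primes, and put $\epsilon_{p_i}=\epsilon_{q_i}=(-1)^{i-1}$. Then
$$\sum_{p\in A}\epsilon_p(p-1)=\sum_{q\in B}\epsilon_q(q-1)=0.\tag{4}$$

Define $u$ on $\mathbb Z_{n_0}$ to be $\epsilon_p\epsilon_q$ on elements of order $pq$, where $p\in A$ and $q\in B$, and $0$ elsewhere. Let $u^+$ and $u^-$ be the indicators of $\{u=1\}$ and $\{u=-1\}$. By (4),
$$u_m:=\hat u(m)=\Bigl(\sum_{p\in A,\ p\mid m}\epsilon_pp\Bigr)\Bigl(\sum_{q\in B,\ q\mid m}\epsilon_qq\Bigr).\tag{5}$$

Let $\gamma$ be the transform of $u^-$. Call a vector $P=(P_m)_{m\mid n_0}$ of Laurent polynomials *balanced* if
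$$\sum_{m\mid n_0}\varphi(m)(X^{u_m}-1)P_m=0.$$
For integer-valued $w$, the vector $X^{\hat w}$ is balanced exactly when $w$ and $w+u$ are cospectral.

**Proposition 5.1.** *There is a balanced vector $P=X^\theta+4(X-1)K$, with $\theta$ admissible and $K$ compatible, such that $P'(1)=\gamma$.*

*Proof.* Let $g_A=\gcd_{p\in A}(p-1)$, define $g_B$ likewise, and put $g=g_Ag_B$. All prime factors of $g$ are less than $z$, so $\gcd(g,n_0)=1$. By (5), $h_m:=\varphi(m)[u_m]/g$ lies in $\mathcal A$. A vector $P$ is balanced if and only if $\sum h_mP_m=0$.

**Step 1: the $h_m$ generate the unit ideal.** Suppose a maximal ideal $\mathfrak m$ contains them all. The numbers $(p-1)/g_A$ have greatest common divisor 1, so one of them is outside $\mathfrak m$. By (4), two of them are outside $\mathfrak m$, say those for $p$ and $p'$. Choose $q,q'\in B$ in the same way. Then $h_{pq},h_{p'q'}\in\mathfrak m$ forces $[pq],[p'q']\in\mathfrak m$. This is impossible, because $pq$ and $p'q'$ are coprime.

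Fix $C_m\in\mathcal A$ with $\sum h_mC_m=1$.

**Step 2: a solution modulo 4.** For $q\in B$ define
$$\theta_{p_iq}=\frac{1-\epsilon_q}2+\sum_{j<i}u_{p_jq}.$$
All eight primes are $1$ modulo $4$. So $\theta_{pq}$ and $\gamma_{pq}$ are both congruent to $(1-\epsilon_p\epsilon_q)/2$ modulo 4. Put $\nu_{pq}=(\theta_{pq}-\gamma_{pq})/4$.

No two indices $pq$ have prime ratio. So the Chinese remainder theorem extends $\nu$ to an admissible vector on $D(n_0)$. Extend $\theta$ by $\theta=\gamma+4\nu$.

If $m$ is not of the form $pq$ with $p\in A$ and $q\in B$, then either $u_m=0$ or $4\mid\varphi(m)/g$. The numbers $\varphi(pq)/g$ are all congruent modulo 4, because the primes are $5$ modulo $16$. For each $q$, the sum $\sum_iX^{\theta_{p_iq}}[u_{p_iq}]$ telescopes to zero. Hence
$$\sum_mh_mX^{\theta_m}\equiv0\pmod4.\tag{6}$$

**Step 3: the error of $X^\gamma$.** Put
$$\Phi=g(X-1)\sum_mh_mX^{\gamma_m}=\sum_m\varphi(m)\bigl(X^{\widehat{u^+}(m)}-X^{\widehat{u^-}(m)}\bigr).$$
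Both $u^+$ and $u^-$ vanish at $0$, and their supports have equal size. So their spectra have the same power sums of orders $0$, $1$ and $2$. Thus $(X-1)^3\mid\Phi$. We claim also that
$$\Phi\in\bigl(p,(X-1)^{p+2}\bigr)\qquad\text{for each prime }p\mid n_0.\tag{7}$$

Let $w=u^\pm$, viewed on $\mathbb Z_{n_0/p}\times\mathbb Z_p$. Put $w_0=w(\cdot,0)$ and $w_1=w(\cdot,1)$. For $m\mid n_0/p$, write $\alpha=\hat w_0(m)$ and $\beta=\hat w_1(m)$. The indices $m$ and $mp$ contribute $\varphi(m)$ times
$$
X^{\alpha+(p-1)\beta}+(p-1)X^{\alpha-\beta}\equiv X^{\alpha-\beta}(X^{p\beta}-1)\equiv\beta(X-1)^p+\beta(\alpha-\beta)(X-1)^{p+1},
$$
modulo the ideal in (7).

The function $w_1$ is supported on elements of prime order, where $w_0$ vanishes. Fourier inversion and Parseval's identity therefore give
$$\sum_m\varphi(m)\beta=0,\qquad\sum_m\varphi(m)\beta(\alpha-\beta)=-\frac{n_0}p\sum_xw_1(x).$$
By (4), the last sum is the same for $u^+$ and $u^-$. This proves (7).

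**Step 4: correction.** Define the compatible vector
$$P^0=X^\gamma+n_0\bigl(X^\theta-X^\gamma-4(X^\nu-X^0)\bigr).$$
It is congruent to $X^\theta$ modulo 4. It is congruent to $X^\gamma$ both modulo $n_0$ and modulo $(X-1)^2$. By (6) and Step 3,
$$\sum_mh_mP^0_m=4(X-1)^2S$$
for some $S\in\mathcal A$. By (7), $S\in(p,(X-1)^{p-1})=(p,[p])$ for each prime $p\mid n_0$.

Fix $p$, and write $S\equiv pa\pmod{[p]}$ with $a\in\mathcal A$. Since $u_m\equiv u_{mp}\pmod p$, we have $h_{mp}\equiv(p-1)h_m\pmod{[p]}$. For $m\mid n_0/p$, set
$$V_m=V_{mp}=a\bigl(C_m+(p-1)C_{mp}\bigr).$$
Then $\sum_{m\mid n_0}h_mV_m\equiv pa\equiv S\pmod{[p]}$. Adding a suitable multiple of $[p]\,(C_m)_m$ gives a $p$-compatible vector with $\sum h_mV_m=S$ exactly.

By (3), there is a compatible $V$ with $\sum h_mV_m=S$. Then $P=P^0-4(X-1)^2V$ is balanced and compatible, with $P_m(1)=1$, $P'(1)=\gamma$ and $P\equiv X^\theta\pmod4$.

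Thus $P=X^\theta+4(X-1)K$ with $K\in\mathcal A^{D(n_0)}$. The vector $K$ is compatible, because each $[p]$ is a prime of $\mathcal A$ that does not divide $4(X-1)$. ∎

We also need a balanced vector of probability polynomials. Let $\ell>0$ be a common multiple of the nonzero $u_m$. Put
$$R_m=\frac{u_m}{2\ell}\cdot\frac{X^\ell-X^{-\ell}}{X^{u_m}-1}\quad(u_m\ne0),\qquad R_m=1\quad(u_m=0).\tag{8}$$
Each $R_m$ is a probability polynomial with $R_m'(1)=-u_m/2$. The vector $R$ is balanced because $\sum\varphi(m)u_m=n_0u(0)=0$.

## 6. Proof of Theorem 2

We keep the notation of Section 5 and adjoin three cyclic factors to $\mathbb Z_{n_0}$.

### Step 1: the first factor makes the weights positive

By Lemma 4.2, $P=\sum b_\lambda X^\lambda$ with integers $b_\lambda$ summing to 1, where $b_\theta\equiv1$ and all other $b_\lambda\equiv0\pmod4$. Apply Lemma 4.3 to (8) to write $\Omega_TR=\sum_{\lambda\in\Lambda}\pi_\lambda X^\lambda$, with $\Lambda$ containing the support of $b$.

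The set $I_m=\{\lambda_m:\lambda\in\Lambda\}$ is the set of exponents of $\Omega_TR_m$. We take $T$ large enough that each $I_m$ is an interval of integers. Let $t_{\max}$ be the maximum of all $|\lambda_m|$ with $\lambda\in\Lambda$.

Corollary 3.2 gives an integer $r$, an integer $N_1>4r$ whose prime factors all exceed $\max(n_0,100\,t_{\max}^2)$, and a rich colouring $D(N_1)\to\Lambda$. Let $t(m,d)$ be the $m$-th coordinate of the colour of $d$. Then $t(\cdot,d)$ is admissible for each $d$, and
$$W_m(X):=\sum_{d\mid N_1}\varphi(d)X^{t(m,d)}=rP_m+(N_1-r)\Omega_TR_m.\tag{9}$$

So $W$ is balanced, and $W\equiv X^\theta\pmod4$. However, $t(m,\cdot)$ need not be admissible for $N_1$.

### Step 2: the second factor supplies the missing congruences

The vector $G=(N_1P-W)/(X-1)$ is balanced and has coefficients in $4\mathbb Z$. The exponents of $G_m$ lie in $I_m$. Define
$$F_m(Z,Y)=W_m(ZY)+(Y-1)G_m(ZY).$$
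Then $F_m(1,Y)=N_1P_m(Y)$. The difference $F_m-W_m(Z)Y^{\theta_m}$ vanishes at $Y=1$ and modulo 4. Hence
$$F_m=W_m(Z)Y^{\theta_m}+4(Y-1)H_m(Z,Y),$$
where $H_m$ has integer coefficients and its $Z$-exponents lie in $I_m$. Moreover,
$$H_m(1,Y)=N_1\,\frac{P_m(Y)-Y^{\theta_m}}{4(Y-1)}\in N_1\mathbb Z[Y^{\pm1}].\tag{10}$$

Fix $m\mid n_0$ and a prime $p\mid N_1$. Consider the $\mathbb Z[Y^{\pm1}]$-module of all sums
$$\sum_{d\mid N_1}\varphi(d)Z^{t(m,d)}K_d(Y),\qquad K_d\in\mathbb Z[Y^{\pm1}],\quad K_d=K_{dp}\text{ whenever }dp\mid N_1.$$

Take $K_q=K_{pq}=\pm1$ on the two triples of a switch, and $K_d=0$ elsewhere. By richness, the module contains $2(Z^a+(p-1)Z^b)$ for all $a,b\in I_m$. It therefore contains $2pZ^b$ and $2(Z^a-Z^b)$. By (10), it contains $2H_m$.

Patch over the primes $p\mid N_1$ using (3). This gives a compatible vector $(K_{m,d})_{d\mid N_1}$ with $\sum_d\varphi(d)Z^{t(m,d)}K_{m,d}=2H_m$. Put $L_{m,d}=Y^{\theta_m}+2(Y-1)K_{m,d}$. Then
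$$\sum_{d\mid N_1}\varphi(d)Z^{t(m,d)}L_{m,d}(Y)=F_m(Z,Y).\tag{11}$$

For each $m$, Lemma 4.2 writes $(L_{m,d})_d$ as an integer combination of vectors $Y^\mu$, with $\mu$ admissible for $N_1$. The coefficients sum to 1, and exactly one of them is odd. Lemma 4.3 writes $(\Omega_{T'}(Y)Y^{t(m,d)})_d$ as a strictly positive combination over a finite set $\Lambda_m$ containing these $\mu$. We use the same $T'$ for every $m$.

Apply Corollary 3.2 to $\prod_m\Lambda_m$, using the products of the integer coefficients and the products of the positive coefficients. We obtain an integer $r'$, an integer $N_2$ whose prime factors all exceed $n_0N_1$, and a colouring of $D(N_2)$.

Write $\rho(m,d,e)$ for the $(m,d)$-coordinate of the colour of $e\mid N_2$. Then $\rho(m,\cdot,e)$ is admissible for $N_1$, and
$$\sum_{e\mid N_2}\varphi(e)Y^{\rho(m,d,e)}=r'L_{m,d}(Y)+(N_2-r')\Omega_{T'}(Y)Y^{t(m,d)}.$$
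Together with (11), this gives
$$\sum_{d,e}\varphi(de)Z^{t(m,d)}Y^{\rho(m,d,e)}=r'F_m(Z,Y)+(N_2-r')\Omega_{T'}(Y)W_m(ZY).\tag{12}$$

Multiply (12) by $\varphi(m)((ZY)^{u_m}-1)$ and sum over $m$. The right side vanishes, because $W$ and $G$ are balanced. Therefore, counting $(m,d,e)$ with multiplicity $\varphi(mde)$,
$$\text{the pairs }(t,\rho)\text{ and the pairs }(t+u_m,\rho+u_m)\text{ form the same multiset.}\tag{13}$$

### Step 3: a cospectral pair with values in $[0,1]$

Put $n_2=n_0N_1N_2$. Fix an integer $s$ with $s\equiv1\pmod{N_1}$ and $s\equiv0\pmod{n_0N_2}$. Let $Q>n_2$ be a large prime with $Q\equiv1\pmod{N_1}$, and put $\sigma=s/Q$.

Define a gcd-function $w$ on $\mathbb Z_{n_2}=\mathbb Z_{n_0}\times\mathbb Z_{N_1}\times\mathbb Z_{N_2}$ by
$$\hat w(mde)=(1-\sigma)\,t(m,d)+\sigma\,\rho(m,d,e).$$
Extend $u$ by zero outside the subgroup $\mathbb Z_{n_0}$. Its transform at $mde$ is $u_m$. By (13), **$w$ and $w+u$ are cospectral**.

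*Denominators.* The vector $Q\hat w=(Q-s)t+s\rho$ is congruent to $Qt$ modulo $n_0N_2$, and to $\rho$ modulo $N_1$. Since $t$ does not depend on $e$, this vector is admissible for $n_2$. By Lemma 4.1, $Qw$ is integer-valued.

*Values on $\mathbb Z_{n_0}$.* The transform of $w(\cdot,0,0)$ at $m$ is the average of $\hat w(mde)$ with weights $\varphi(de)/(N_1N_2)$. Differentiating (9) and (12), the corresponding averages of $t$ and $\rho$ are
$$\bar t=\frac r{N_1}\gamma-\Bigl(1-\frac r{N_1}\Bigr)\frac{\hat u}2,\qquad\bar\rho=\frac{r'}{N_2}\gamma+\Bigl(1-\frac{r'}{N_2}\Bigr)\bar t.$$
Both are affine combinations of $\gamma$ and $-\hat u/2$. Hence
$$w(\cdot,0,0)=\kappa u^--(1-\kappa)\frac u2=\frac{\kappa|u|-u}2,\tag{14}$$
for a number $\kappa$ that tends to $r/N_1$ as $Q\to\infty$. So $|\kappa|<1/4$ for large $Q$.

*Values outside $\mathbb Z_{n_0}$.* As $Q\to\infty$, $w$ tends to the gcd-function $w_\infty$ with transform $t$. By Parseval's identity, $\sum_\xi w_\infty(\xi)^2\le t_{\max}^2$.

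The function $w_\infty$ vanishes when the last coordinate is nonzero. An element with nonzero middle coordinate shares its order with at least $100\,t_{\max}^2$ elements, so $|w_\infty|\le1/10$ there. Thus, for large $Q$, we have $|w|<1/8$ outside $\mathbb Z_{n_0}$.

Fix such a $Q$ and put $f=w+(1-\kappa)/2$. By (14) and the bounds above,
$$f=u^-\ \text{ where }u\ne0,\qquad \tfrac14<f<\tfrac34\ \text{ where }u=0.$$
The first equality shows that the added constant lies in $Q^{-1}\mathbb Z$, so $Qf$ is integer-valued. Adding a constant changes only the eigenvalue at the trivial character, where $\hat u$ vanishes. So $f$ and $f+u$ are still cospectral.

### Step 4: the third factor turns weights into sets

Let $N_3=\prod_{n_2<p\le z'}p$, with $z'\ge Q$ large. By Lemma 3.1 with two colours, for each $\xi\in\mathbb Z_{n_2}$ there is a gcd-set $T_\xi\subseteq\mathbb Z_{N_3}$ of size $N_3f(\xi)$, depending only on the order of $\xi$. Where $u(\xi)\ne0$, this set is simply empty or the whole group.

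On $\mathbb Z_{n_2}\times\mathbb Z_{N_3}$ define
$$f_1(\xi,v)=\mathbf 1_{T_\xi}(v),\qquad f_2(\xi,v)=f_1(\xi,v)+u(\xi).$$
These are distinct gcd-functions with values in $\{0,1\}$.

Their transforms agree at every character that is nontrivial on $\mathbb Z_{N_3}$. At the other characters, the transforms are $N_3\hat f$ and $N_3(\hat f+\hat u)$, which form the same multiset. So the squarefree number $n_2N_3$ is bad, and all its prime factors exceed $y$.

### Step 5: connectedness and large families

Cospectral regular graphs have the same number of components, and their complements are cospectral. So, taking complements if necessary, both graphs are connected.

Since $y$ was arbitrary, we can find such pairs for $j$ pairwise coprime orders. Choose one graph from each pair and form the Cartesian product. This gives $2^j$ connected cospectral integral circulant graphs of the same squarefree order. Their divisor sets are distinct, so by [3] they are pairwise non-isomorphic. ∎

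## 7. Proof of Theorem 3

**Lemma 7.1.** *If $m$ is good, then there are at most $2^{8\tau(m)}$ primes $p\nmid m$ for which $mp$ is bad.*

*Proof.* Let $V$ be the set of all eigenvalues of all gcd-sets in $\mathbb Z_m$. Then $|V|\le\tau(m)2^{\tau(m)}\le4^{\tau(m)}$. The set $V$ contains the size of every gcd-set. Hence it contains every possible eigenvalue multiplicity of a gcd-function on $\mathbb Z_m$, including $0$.

For all but at most $|V|^4$ primes $p$, the map $(a,b)\mapsto a+(p-1)b$ is injective on $V^2$. Take such a prime $p\nmid m$. Let $f$ be the indicator of a gcd-set in $\mathbb Z_m\times\mathbb Z_p$, and put $f_0=f(\cdot,0)$ and $f_1=f(\cdot,1)$.

The spectrum of $f$ consists of the spectrum of $f_0+(p-1)f_1$ together with $p-1$ copies of the spectrum of $f_0-f_1$. Injectivity, applied to multiplicities, recovers the spectrum of $f_0+(p-1)f_1$. Applied to each of those eigenvalues, it recovers the spectra of $f_0$ and $f_1$. Since $m$ is good, these determine $f$. ∎

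Write $n_{\le z}$ for the largest divisor of $n$ whose prime factors are all at most $z$. For an integer $J\ge1$, let $\mathcal X_J$ be the set of $n$ satisfying at least one of the following conditions.

1. $p^2\mid n$ for some prime $p>2^J$.
2. For some $j\ge J$, the integer $n$ has a bad divisor $mp$, where $p\in(2^j,2^{j+1}]$ is prime, $m$ is good, all prime factors of $m$ are less than $p$, and $\tau(m)\le j/16$.
3. $\tau(n_{\le2^{j+1}})>j/16$ for some $j\ge J$.

The set $\mathcal X_J$ is closed under taking multiples. Moreover,
$$n\notin\mathcal X_J\ \text{ and }\ n_{\le2^J}\text{ good}\quad\Longrightarrow\quad n\text{ good}.\tag{15}$$
Indeed, if $n$ is bad and $n_{\le 2^J}$ is good, consider the least prime $p$ for which $n_{\le p}$ is bad. Then $p>2^J$. Either $p^2\mid n$, or $n_{\le p}=mp$ with $m$ good. In the second case, condition 2 or 3 holds.

We claim that $|\mathcal X_J\cap[1,x]|\le\varepsilon_Jx$ for all $x$, where $\varepsilon_J\to0$.

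Condition 1 contributes at most $2^{-J}x$. By Lemma 7.1 and Mertens' estimate, condition 2 contributes at most
$$x\sum_{j\ge J}2^{j/2}\,2^{-j}\prod_{p\le2^{j+1}}\Bigl(1-\frac1p\Bigr)^{-1}\ll x\sum_{j\ge J}j\,2^{-j/2}.$$

For condition 3, write $\sqrt{\tau(n)}=\sum_{d\mid n}h(d)$. Here $h$ is multiplicative, with $h(p^a)=\sqrt{a+1}-\sqrt a\in[0,1]$. Then
$$\sum_{n\le x}\sqrt{\tau(n_{\le z})}\le x\prod_{p\le z}\Bigl(1+\frac{\sqrt2-1}p+O(p^{-2})\Bigr)\ll x(\log z)^{\sqrt2-1}.$$

If condition 3 holds with $2^i\le j<2^{i+1}$, then $\tau(n_{\le z})>2^{i-4}$ for $z=2^{2^{i+1}}$. By Markov's inequality, this happens for $\ll x\,2^{i(\sqrt2-3/2)}$ integers $n\le x$. Since $\sqrt2<3/2$, summing over all $i$ with $2^{i+1}>J$ proves the claim.

Let $\mathcal G$ be the set of good integers, and let $\mathcal G_J=\{n:n_{\le2^J}\in\mathcal G\}$. Let $\mathcal S_J$ be the set of positive integers with no prime factor above $2^J$. For $s\in\mathcal S_J$, the set $\{n:n_{\le2^J}=s\}$ is periodic and has at most $x/s$ elements up to $x$. Since $\sum_{s\in\mathcal S_J}1/s$ converges, $\mathcal G_J$ has a natural density.

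Divisors of good integers are good, so (15) gives
$$\mathcal G_J\setminus\mathcal X_J\subseteq\mathcal G\subseteq\mathcal G_J.$$
Letting $J\to\infty$ shows that $\mathcal G$ has a natural density $\delta$. Theorem 1 gives $\delta\le1-1/n_*<1$.

Finally, fix $J$ with $\varepsilon_J\le1/2$. If $n\notin\mathcal X_J$, then $n/n_{\le2^J}$ is also outside $\mathcal X_J$, and it is good by (15). Therefore
$$\frac x2-1\le\sum_{s\in\mathcal S_J}\bigl|\mathcal G\cap[1,x/s]\bigr|.$$
Divide by $x$ and use dominated convergence. This gives $\frac12\le\delta\sum_{s\in\mathcal S_J}1/s$, so $\delta>0$. ∎
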